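# Convex ears and the equivariant homotopy type of order congruence lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenča and Sarkoci proved that the proper part of the order congruence lattice of a finite poset $P$ is homotopy equivalent to a wedge of spheres, one for each cyclic class of linear extensions. We strengthen this in two ways. First, we extend it to every convex union of chambers of a real hyperplane arrangement, where we obtain a convex ear decomposition, vertex decomposability and a homology basis of embedded spheres. Second, we determine the $\operatorname{Aut}(P)$-equivariant homotopy type in terms of ordinary partition complexes, and give a closed formula for the character of the homology.

## 1. Introduction

All posets are finite. We write $\Delta(R)$ for the order complex of a poset $R$ and $|R|$ for its realization. For a lattice $L$, put $\bar L=L\setminus\{\hat0,\hat1\}$. Homology is integral unless stated otherwise, and $\tilde H_{-1}(\emptyset)=\mathbb Z$.

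Let $P$ be a poset with $n$ elements. Its *order congruence lattice* $\mathcal O(P)$ consists of the partitions of $P$ into level sets of order-preserving maps $P\to\mathbb R$, ordered by refinement. For an antichain this is the partition lattice $\Pi_n$. We write linear extensions as words. Two of them are *cyclically equivalent* if they have the form $uv$ and $vu$, and $e_C(P)$ is the number of equivalence classes.

### Previous results

Jenča and Sarkoci [JS] proved that for $n\ge3$ the complex $\Delta(\bar{\mathcal O}(P))$ is homotopy equivalent to a wedge of $e_C(P)$ spheres of dimension $n-3$. Schweig and Woodroofe [SW] proved that $\mathcal O(P)$ is comodernistic, hence CL-shellable, and so its order complex is vertex decomposable. Li [L] proved that it is EL-shellable.

More is known for some related lattices.

- Convex ear decompositions exist for geometric lattices [NS], for their nested set complexes [CFL], and for supersolvable lattices with nowhere zero Möbius function [Sc]. In general $\mathcal O(P)$ is neither geometric [JS] nor supersolvable: for three disjoint 3-element chains, no atom is left modular.
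- Björner and Wachs [BW3] constructed homology bases, indexed by chambers, for intersection lattices of real arrangements.
- Stanley [St] and Hanlon [H] computed the action of the symmetric group on the homology of $\bar\Pi_n$.

### New results: cones

Let $V$ be a real vector space of dimension $d\ge1$. Let $\mathcal A$ be a finite set of linear hyperplanes that is *essential*, meaning $\bigcap\mathcal A=0$. Faces and chambers are closed, and *rays* are one-dimensional faces. An *$\mathcal A$-cone* is a full-dimensional intersection $K$ of closed half-spaces bounded by members of $\mathcal A$; we allow $K=V$. Define
$$L(\mathcal A,K)=\{X \text{ a flat of }\mathcal A:\ X\cap K\text{ spans }X\},$$
ordered by inclusion. This is a lattice (§3). It is the dual of the intersection lattice if $K=V$, and the face lattice of a polytope if $K$ is a chamber. It is the dual of $\mathcal O(P)$ if $K$ is the cone of order-preserving functions in the braid arrangement (§4).

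Put $W=K\cap(-K)$. Call a linear form $\varphi$ *admissible* if it is nonzero on every ray of $\mathcal A$ in $K$, and positive on those not contained in $W$. Such forms exist: take a small generic perturbation of the sum of the linear forms defining $K$. A chamber $C\subseteq K$ is *positive* if $\varphi>0$ on $C\setminus\{0\}$. If $W=0$, every chamber in $K$ is positive.

The map $F\mapsto\operatorname{span}F$ embeds the face lattice of a chamber $C\subseteq K$ in $L(\mathcal A,K)$. Its proper part gives an embedded $(d-2)$-sphere. Let $z_C$ be a fundamental cycle of this sphere.

Following Chari [C], a *convex ear decomposition* of a $k$-dimensional simplicial complex expresses it as a union of subcomplexes $\Theta_1,\dots,\Theta_b$, the *ears*, such that:

- $\Theta_1$ is isomorphic to the boundary of a simplicial $(k+1)$-polytope;
- for $j>1$, $\Theta_j$ is a $k$-ball isomorphic to a subcomplex of such a boundary;
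- for $j>1$, $\Theta_j\cap(\Theta_1\cup\dots\cup\Theta_{j-1})=\partial\Theta_j$.

**Theorem A.** *Let $K$ be an $\mathcal A$-cone, let $\varphi$ be admissible, and let $b$ be the number of positive chambers. Then $\Delta=\Delta(\bar L(\mathcal A,K))$ is pure of dimension $d-2$, and:*

1. *$\Delta$ has a convex ear decomposition with $b$ ears;*
2. *$\Delta$ is vertex decomposable;*
3. *the cycles $z_C$ of the positive chambers form a basis of $\tilde H_{d-2}(\Delta)$.*

*In particular, $\Delta$ is homotopy equivalent to a wedge of $b$ spheres of dimension $d-2$.*

For $K=V$, part 1 is the real representable case of [NS], and part 3 is [BW3, Theorem 4.2]. The lattices $L(\mathcal A,K)$ need not be comodernistic, since they include the face lattices of polygons [SW].

The following specialization contains the theorem of [JS]. To my knowledge, its conclusions are new for general $P$.

**Corollary A′.** *Let $n\ge3$ and $\Delta=\Delta(\bar{\mathcal O}(P))$. Then $\Delta$ has a convex ear decomposition with $e_C(P)$ ears. Hence it is doubly Cohen–Macaulay. With $s=\lfloor (n-2)/2\rfloor$, its $h$-vector satisfies $h_i\le h_{n-2-i}$ for $i\le s$, and $(h_0,h_1-h_0,\dots,h_s-h_{s-1})$ is an M-vector.*

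### New results: the group action

Let $\Gamma=\operatorname{Aut}(P)$. A *component* means a connected component of $P$.

A *prime word* is a linear extension of a nonempty union of components such that no proper nonempty prefix is a union of components. A *prime system* is a set $\omega$ of prime words whose sets of letters form a partition $\pi_\omega$ of $P$. Let $\Omega$ be the $\Gamma$-set of prime systems.

For $\omega\in\Omega$, let $E_\omega$ be its set of $n-|\omega|$ *gaps*, that is, pairs of adjacent letters in a word. Let $\Pi_\omega$ be the partition lattice of the set $\omega$. Put
$$
Z_\omega=\begin{cases}S^{n-3}&\text{if }|\omega|=1,\\ S(\mathbb R^{E_\omega})*|\bar\Pi_\omega|&\text{if }|\omega|\ge2.\end{cases}
$$
Here $S(\mathbb R^{E_\omega})$ is the unit sphere, based at the positive diagonal vector, and $*$ is the join. The group $\Gamma$ acts on the wedge of these spaces by permuting systems, words and gaps. It permutes the one-word systems freely.

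**Theorem B.** *If $n\ge5$ and $P$ is not an antichain, there is a $\Gamma$-equivariant homotopy equivalence*
$$|\bar{\mathcal O}(P)|\ \simeq_\Gamma\ \bigvee_{\omega\in\Omega}Z_\omega .$$

Antichains are excluded because they give the building blocks $|\bar\Pi_r|$ themselves. For connected $P$, the theorem gives a wedge of spheres indexed by the linear extensions and permuted freely by $\Gamma$. For two disjoint 2-element chains it gives five circles: the involution exchanges four of them in pairs and reflects the fifth. The decomposition resembles the branching rule of Arone and Brantner for partition complexes [AB], which we do not use.

Let $\operatorname{Lie}(\omega)$ be the multilinear part of the free rational Lie algebra on the set $\omega$. Let $\operatorname{sgn}$ be the sign character of $\Gamma$ acting on $P$.

**Theorem C.** *Let $P$ be any poset with $n\ge3$ elements and $k$ components. As $\Gamma$-modules,*
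$$\tilde H_{n-3}(\bar{\mathcal O}(P);\mathbb Q)\cong\operatorname{sgn}\otimes\bigoplus_{\omega\in\Omega}\operatorname{Lie}(\omega).$$
*Let $g\in\Gamma$ have order $m$. Its trace on this module is $0$ unless $\langle g\rangle$ acts freely on the set of components. In that case the trace is*
$$\operatorname{sgn}(g)\,\mu(m)\,m^{k/m-1}\,e_C(P/\langle g\rangle),$$
*where $\mu$ is the number-theoretic Möbius function.*

Taking $g=1$ recovers the count of [JS]. Finally, §8 answers a question from [SW] by showing that the larger lattice of order-convex partitions need not be shellable.

## 2. Standard tools

**(T1)** Order-preserving maps $f\le f'$ are homotopic. An order-preserving map $f:R\to R'$ is a homotopy equivalence if every fibre $f^{-1}(R'_{\le y})$ is contractible. The dual statements also hold [Q].

**(T2)** A finite polyhedral complex, possibly with unbounded cells, is homotopy equivalent to its poset of nonempty cells. To see this, send each cell to a relative interior point and extend linearly. Remove a maximal cell, and apply induction and the gluing lemma for homotopy equivalences.

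**(T3)** A pure complex is *vertex decomposable* if it is a simplex, possibly $\{\emptyset\}$, or has a vertex whose link and deletion are pure and vertex decomposable. Such a complex is shellable, hence homotopy equivalent to a wedge of top-dimensional spheres.

Stellar subdivision preserves vertex decomposability [PB, Theorem 2.7]. It also preserves being the boundary of a polytope [ES]. The barycentric subdivision of the boundary of a polytope is the boundary of a simplicial polytope [ES], and is vertex decomposable ([BW1] and [BW2, Theorem 11.6]).

**(T4)** For bounded posets $R,R'$ with at least two elements each, there is a canonical, hence equivariant, homeomorphism
$$|\overline{R\times R'}|\cong S^0*|\bar R|*|\bar R'|.$$
The two points of $S^0$ correspond to $(\hat1,\hat0)$ and $(\hat0,\hat1)$ [Wk].

**(T5)** A $\Gamma$-map of $\Gamma$-CW complexes is a $\Gamma$-homotopy equivalence if it is a homotopy equivalence on the fixed set of every subgroup [tD, §II.2]. For a group $G$ acting on a poset $R$, we have $|R|^G=|R^G|$.

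**(T6)** For $r\ge2$, $|\bar\Pi_r|$ is homotopy equivalent to a wedge of $(r-3)$-spheres. Its rational homology is the multilinear Lie representation $\operatorname{Lie}_r$ tensored with the sign representation. The trace of a permutation on $\operatorname{Lie}_r$ is $\mu(m)m^{r/m-1}(r/m-1)!$ if all its cycles have the same length $m$, and is $0$ otherwise. See [St], [H] and the survey [Wa].

## 3. Proof of Theorem A

Write $L=L(\mathcal A,K)$. Call $x$ *generic* in a flat $X$ if the hyperplanes of $\mathcal A$ containing $x$ are exactly those containing $X$. Since $X\cap K$ is a union of faces, the following are equivalent:

- $X\in L$;
- $X$ is the span of a face contained in $K$;
- $K$ contains a generic point of $X$.

If $x,y\in K$ are generic in $X,Y$, then for small $\varepsilon>0$ the point $x+\varepsilon y\in K$ is generic in the smallest flat containing $X$ and $Y$. So $L$ has joins and a least element, and is a lattice.

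We argue by induction on $|\mathcal A|$. The inductive step is analogous to the description of Bergman fans by tropical modifications [Sh].

### 3.1. The base case

Suppose that $\mathcal A\setminus\{H\}$ is non-essential for every $H\in\mathcal A$ meeting the interior of $K$. List the hyperplanes meeting the interior as $H_1,\dots,H_t$, where $t\ge0$. Let $v_i$ span the line $\bigcap(\mathcal A\setminus\{H_i\})$.

Then $V=V_0\oplus\bigoplus_i\mathbb Rv_i$, where $V_0=\bigcap_iH_i$. All other hyperplanes contain every $v_i$. Hence $K=K_0\times\mathbb R^t$, where $K_0$ is a single chamber of an essential arrangement in $V_0$.

The chambers in $K$ are the products of $K_0$ with the $2^t$ orthants. They all have the same set of spans of faces, and exactly one of them is positive. Thus $L$ is the face lattice of that chamber, and the theorem follows from (T3). This includes $d=1$, where $\Delta=\{\emptyset\}$.

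### 3.2. Deletion and restriction

Otherwise, choose $H\in\mathcal A$ meeting the interior of $K$ such that $\mathcal A'=\mathcal A\setminus\{H\}$ is essential. Then $d\ge2$. Let $\mathcal A''$ be the essential arrangement induced on $H$. The set $K$ is an $\mathcal A'$-cone, and $K\cap H$ is an $\mathcal A''$-cone. The form $\varphi$ is admissible for both, since rays of $\mathcal A'$ and $\mathcal A''$ are rays of $\mathcal A$.

Let $L',L''$ be the corresponding lattices and $\Delta',\Delta''$ the order complexes of their proper parts. The theorem holds for these by induction. We have $L=L'\cup L''$, and $L''$ is the interval $[0,H]$ of $L$.

For $Y\in L$, let $Y^+$ be the intersection of the members of $\mathcal A'$ containing $Y$. If $Y\in L'$, then $Y^+=Y$. If $Y\in L''$, then $Y=Y^+\cap H$. Put
$$N=L\setminus L'=\{Y\in L'':Y^+\not\subseteq H\}.$$

**Lemma 1.**

(a) *The map $Y\mapsto Y^+$ is an order embedding $L''\to L'$, with $0^+=0$ and $H^+=V$.*

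(b) *$N$ is an upper set of $L''$.*

(c) *For $Y\in N$, the elements of $L'$ containing $Y$ are exactly the flats $Z^+$ with $Y\subseteq Z\in L''$.*

*Proof.* Let $Y\in L''$ and choose $x\in K$ generic in $Y$. Let $F$ be the face of $\mathcal A'$ having $x$ in its relative interior. Then $F\subseteq K$ and $F$ spans $Y^+$, so $Y^+\in L'$. Monotonicity and the identity $Y=Y^+\cap H$ now give (a) and (b).

For (c), let $Y\in N$ and $Y\subseteq X\in L'$. The face $F$ is not contained in $H$, but its relative interior meets $H$. So it has points strictly on both sides of $H$. Since $F\subseteq Y^+\cap K\subseteq X\cap K$, the hyperplane $H$ meets the relative interior of $X\cap K$.

Hence $Z=X\cap H$ is spanned by $Z\cap K$, that is, $Z\in L''$. By (b), $Z\subsetneq Z^+\subseteq X$. Comparing dimensions gives $X=Z^+$. The converse is clear. ∎

The stellar subdivision at an edge $e$, with new vertex $v$, removes the faces containing $e$ and inserts $v*\partial e*\operatorname{lk}(e)$.

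**Proposition 2.** *Embed $\Delta''$ in $\Delta'$ by $Y\mapsto Y^+$, and attach a cone with apex $H$ over the image. Then $\Delta$ is obtained from the resulting complex $\Delta_0$ by stellar subdivisions of edges.*

*Proof.* List $N\setminus\{H\}$ as $Y_1,\dots,Y_l$ in order of weakly increasing dimension. Put $M_j=\bar L'\cup\{Y_1,\dots,Y_j\}$, and define $\iota_j:\bar L''\to M_j$ by
$$\iota_j(Z)=\begin{cases}Z&\text{if }Z\in\{Y_1,\dots,Y_j\},\\ Z^+&\text{otherwise.}\end{cases}$$
If $Z\subsetneq Y_i$ with $i\le j$, then $Z$ is in $L'$ or occurs earlier in the list, so $\iota_j(Z)=Z$. It follows that $\iota_j$ preserves order. It is an order embedding because $\iota_j(Z)\cap H=Z$. Define
$$\Delta_j=\Delta(M_j)\ \cup\ H*\iota_j(\Delta'').$$
For $j=0$ this is the complex in the statement, and $\Delta_l=\Delta$.

Fix $j\ge1$, and put $Y=Y_j$ and $e=\{H,Y^+\}$. The link of $e$ in $\Delta_{j-1}$ is
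$$\Lambda=\iota_{j-1}(\operatorname{lk}_{\Delta''}Y)=\iota_j(\operatorname{lk}_{\Delta''}Y).$$
The faces of $\Delta_j$ not containing $Y$ are exactly the faces of $\Delta_{j-1}$ not containing $e$. It remains to compute the link of $Y$ in $\Delta_j$.

The link of $Y$ in the cone $H*\iota_j(\Delta'')$ is $H*\Lambda$. In $M_j$, the elements strictly below $Y$ are the flats $Z=\iota_j(Z)$ with $Z\in\bar L''$ and $Z\subsetneq Y$. The elements strictly above $Y$ lie in $\bar L'$, by the choice of ordering. By Lemma 1(c), they are $Y^+$ and the flats $Z^+=\iota_j(Z)$ with $Y\subsetneq Z\in\bar L''$.

All these elements are comparable with $Y^+$. So the link of $Y$ in $\Delta(M_j)$ is $Y^+*\Lambda$, and its link in $\Delta_j$ is $\partial e*\Lambda$. Thus $\Delta_j$ is the stellar subdivision of $\Delta_{j-1}$ at $e$, with new vertex $Y$. ∎

### 3.3. Ears and vertex decomposability

The complex $\Delta_0$ is pure of dimension $d-2$. The deletion of its vertex $H$ is $\Delta'$, and the link is isomorphic to $\Delta''$. So $\Delta_0$ is vertex decomposable. By Proposition 2 and (T3), so is $\Delta$.

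Identify $\Delta''$ with its image in $\Delta'$. Let $\Theta'_1,\dots,\Theta'_{b'}$ and $\Theta''_1,\dots,\Theta''_{b''}$ be the convex ear decompositions given by induction. We claim that
$$\Theta'_1,\dots,\Theta'_{b'},\ H*\Theta''_1,\dots,H*\Theta''_{b''}$$
is a convex ear decomposition of $\Delta_0$.

Each $H*\Theta''_j$ is a ball. It is a subcomplex of the boundary of the bipyramid over a polytope whose boundary contains $\Theta''_j$. Its intersection with the preceding ears is $\Theta_1''$ if $j=1$, and $\Theta''_j\cup H*\partial\Theta''_j$ if $j>1$. In both cases this is its boundary, which proves the claim.

A stellar subdivision at an edge subdivides the ears containing that edge and changes none of their underlying spaces. By (T3), the subdivided ears still satisfy the polytopality conditions. So $\Delta$ has a convex ear decomposition with $b'+b''$ ears.

### 3.4. The count and the basis

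The chambers $C''$ of $\mathcal A''$ in $K\cap H$ correspond bijectively to the chambers $C'\subseteq K$ of $\mathcal A'$ that $H$ cuts into two chambers $C_1,C_2$. Here $C''=C_1\cap C_2$.

The chamber $C'$ is positive exactly when both $C_i$ are. The chamber $C''$ is positive exactly when at least one $C_i$ is. For the nontrivial direction, suppose $C''$ is positive and there are $x_i\in C_i\setminus\{0\}$ with $\varphi(x_i)\le0$ for $i=1,2$. These points lie strictly on opposite sides of $H$, so a positive combination of them lies in $C''$. That combination is nonzero because $C'$ contains no line, and this contradicts the positivity of $C''$.

It follows that $b=b'+b''$, which completes part 1.

Next we show that, for a chamber $C'$ cut by $H$,
$$z_{C'}=\pm z_{C_1}\pm z_{C_2}\quad\text{in }\tilde H_{d-2}(\Delta).\tag{1}$$
Let $R$ be the poset of nonzero faces of $\mathcal A$ in $\partial C'$. Then $|R|$ is a sphere. Its fundamental cycle is the sum of the suitably oriented barycentric boundary cycles of $C_1$ and $C_2$, since their parts in $C''$ cancel. The span map $R\to\bar L$ therefore sends it to $\pm z_{C_1}\pm z_{C_2}$.

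Let $c(F)$ be the smallest face of $C'$ containing $F\in R$. By (T1) and (T2), $c$ is a homotopy equivalence onto the poset of nonzero proper faces of $C'$. So $F\mapsto\operatorname{span}c(F)$ sends the fundamental class to $\pm z_{C'}$. Since $\operatorname{span}F\subseteq\operatorname{span}c(F)$, the two maps are homotopic. This proves (1).

Taking the link of a top-dimensional cycle at $H$ gives a homomorphism
$$\partial_H:\tilde H_{d-2}(\Delta)\to\tilde H_{d-3}(\Delta'').$$
Its kernel is $\tilde H_{d-2}(\bar L\setminus\{H\})$. This equals $\tilde H_{d-2}(\Delta')$, because $Y\mapsto Y^+\supseteq Y$ is a retraction of $\bar L\setminus\{H\}$ onto $\bar L'$ that is homotopic to the identity.

For each positive $C''$, label the adjacent chambers so that $C_1$ is positive. Then $\partial_Hz_{C_1}=\pm z_{C''}$. By induction, these cycles $z_{C_1}$, together with the $z_{C'}$ for positive chambers $C'$ of $\mathcal A'$, form a basis of $\tilde H_{d-2}(\Delta)$.

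Whenever a positive $C'$ is cut by $H$, use (1) to replace $z_{C'}$ by $z_{C_2}$. The resulting basis consists of the cycles of all positive chambers of $\mathcal A$. This proves Theorem A. ∎

## 4. Order congruences

Take $V=\mathbb R^P/\mathbb R\mathbf 1$ and the hyperplanes $x_p=x_q$ for $p\ne q$. Let $K$ be the cone of order-preserving functions. The flats are the spaces $X_\pi$ of functions constant on the blocks of a partition $\pi$. A point is generic in $X_\pi$ exactly when its level-set partition is $\pi$. So $L(\mathcal A,K)$ is dual to $\mathcal O(P)$.

Put
$$\lambda(x)=\sum_{p<q}(x_q-x_p).$$
For order-preserving $x$ we have $\lambda(x)\ge0$, with equality exactly when $x$ is constant on every component.

Every linear extension of $P$ factors uniquely into prime words. If $uv$ is a linear extension, then $vu$ is one exactly when the letters of $u$ form a union of components. A cyclic class therefore consists of the cyclic rotations of a sequence of prime factors. In particular, for every nonempty $P$,
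$$e_C(P)=\sum_{\omega\in\Omega}(|\omega|-1)!.\tag{2}$$

*Proof of Corollary A′.* Fix $a\in P$ and put $\varphi(x)=n\lambda(x)+\sum_p(x_p-x_a)$. Chambers in $K$ correspond to linear extensions. The rays of a chamber are spanned by the indicator functions $\mathbf 1_F$ of the proper nonempty suffixes $F$ of its word.

The value $\varphi(\mathbf 1_F)$ is negative if $F$ is a union of components containing $a$, and positive otherwise. Thus $\varphi$ is admissible, and the positive chambers are the linear extensions whose first prime factor contains $a$. There is exactly one of these in each cyclic class.

Theorem A now gives the ear decomposition. The remaining assertions hold for every $(n-3)$-dimensional complex with a convex ear decomposition, by Chari [C] and Swartz [Sw]. ∎

Theorem A also gives an explicit homology basis here. For each linear extension with $a$ in its first prime factor, take the sphere of partitions obtained by cutting that word into intervals.

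## 5. Homology of fixed sets

In §§5–6, $P$ is not an antichain and $\mathcal O=\mathcal O(P)$. Let $\kappa\ne\hat0$ be the partition into components. Every partition $\sigma\ge\kappa$ lies in $\mathcal O$. For such $\sigma$, put
$$U_\sigma=\{\pi\in\mathcal O:\ \hat0<\pi\le\sigma,\ \ \pi\not\ge\kappa\}.$$

### 5.1. The subposets $\mathcal O_\omega$

For $\omega\in\Omega$, let $B_\omega$ be the set of partitions obtained by cutting the words of $\omega$ into intervals. It is a Boolean lattice on the nonempty set $E_\omega$, with top element $\pi_\omega$.

Given $(\beta,\tau)\in B_\omega\times\Pi_\omega$, start from $\beta$ and merge the initial intervals of words that lie in the same block of $\tau$. The result lies in $\mathcal O$. Indeed, give the blocks distinct values so that the blocks formed from initial intervals receive the smallest ones and the values increase along each word. This function preserves order, because comparable elements lie in the same word.

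We recover $\beta$ by restricting the partition to each word, and $\tau$ by restricting it to the first letters. So the construction is an order embedding. Denote its image by
$$\mathcal O_\omega\cong B_\omega\times\Pi_\omega .$$
By (T4), we may identify $Z_\omega$ with $|\bar{\mathcal O}_\omega|$, compatibly with $\Gamma$. For $|\omega|\ge2$ the base point is $\pi_\omega$. For $|\omega|=1$ we take as base point the partition that splits off the first letter.

If $\beta$ cuts some word, then the last interval of that word is a block of $(\beta,\tau)$. It is not a union of components, since the word is prime. Hence
$$\{\pi\in\mathcal O_\omega:\pi\ge\kappa\}=\{\hat1\}\times\Pi_\omega=[\pi_\omega,\hat1],\tag{3}$$
where the right side is the full interval of $\mathcal O$.

Fix a subgroup $G\le\Gamma$.

**Lemma 3.** *Let $\omega$ and $\sigma\ge\pi_\omega$ be $G$-invariant. Then $(U_\sigma\cap\mathcal O_\omega)^G$ equals $\bar B_\omega^G$ if $\sigma=\pi_\omega$, and is contractible otherwise.*

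*Proof.* Write $\sigma=(\hat1,\tau)$. By (3), $U_\sigma\cap\mathcal O_\omega$ consists of the pairs $(\beta,\tau')\ne(\hat0,\hat0)$ with $\beta\ne\hat1$ and $\tau'\le\tau$. For $\tau=\hat0$ this is $\bar B_\omega$. Otherwise the maps
$$(\beta,\tau')\le(\beta,\tau)\ge(\hat0,\tau)$$
contract the fixed poset, by (T1). ∎

### 5.2. A convex model

The next proof adapts the argument with Quillen's fibre lemma in [BW3, §3].

**Lemma 4.** *Let $\sigma\ge\kappa$ be $G$-invariant. The inclusions induce an isomorphism*
$$\bigoplus_{\omega\in\Omega^G,\ \pi_\omega=\sigma}\tilde H_*(\bar B_\omega^G)\ \xrightarrow{\ \cong\ }\ \tilde H_*(U_\sigma^G).$$
*Moreover, if $G\ne1$, then $U_{\hat1}^G$ is contractible.*

*Proof.* Let
$$Q=\{x\in\mathbb R^P:\ x\text{ is order-preserving and }\lambda(x)=1\}.$$
This is a nonempty $G$-invariant convex polyhedron. Subdivide it by the hyperplanes $x_p=x_q$, for distinct $p,q$ in the same block of $\sigma$. Let $\mathcal C$ be the poset of nonempty cells.

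By averaging, a cell is $G$-invariant exactly when its relative interior meets $Q^G$. So $\mathcal C^G$ is the cell poset of a subdivision of the nonempty convex set $Q^G$. It is contractible by (T2).

For a cell $F$, choose a relative interior point $x$. Let $s(F)$ be the common refinement of $\sigma$ and the level-set partition of $x$. Adding generic constants to $x$ on the blocks of $\sigma$ shows that $s(F)\in\mathcal O$. Also $s(F)\not\ge\kappa$, since $\lambda(x)\ne0$. Put $\mathcal F=\{F\in\mathcal C:s(F)\ne\hat0\}$. We obtain an order-reversing map
$$s:\mathcal F^G\to U_\sigma^G.$$

For $\pi\in U_\sigma^G$, the fibre $\{F\in\mathcal F^G:s(F)\ge\pi\}$ is the cell poset of the convex set of points in $Q^G$ that are constant on the blocks of $\pi$. This set is nonempty. To see this, take an order-preserving $x$ with level-set partition $\pi$. Then $\lambda(x)>0$, so we can rescale $x$ into $Q$ and average over $G$. By (T1) and (T2), $s$ is a homotopy equivalence.

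The cells outside $\mathcal F$ are maximal. Each corresponds to a choice of one linear extension for each block of $\sigma$. If $\sigma=\hat1$ and $G\ne1$, none of them is invariant. Then $\mathcal F^G=\mathcal C^G$, which proves the last assertion.

In general, since $\mathcal C^G$ is contractible, the exact sequence of the pair $(\mathcal C^G,\mathcal F^G)$ shows that the inclusions induce an isomorphism
$$\bigoplus_{C\in\mathcal C^G\setminus\mathcal F^G}\tilde H_*(\mathcal C^G_{<C})\ \cong\ \tilde H_*(\mathcal F^G).\tag{4}$$

Fix such a cell $C$. Let $E$ be the set of gaps in its words. Let $E_0\subsetneq E$ be the set of gaps for which the preceding prefix is a union of components. A face of $C$ is specified by the set $T$ of gaps at which the inequality remains strict. Such a face exists in $Q$ exactly when $T\not\subseteq E_0$. Thus
$$\mathcal C_{<C}\cong\{T\subsetneq E:\ T\not\subseteq E_0\}.$$

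If $E_0\ne\emptyset$, the maps $T\supseteq T\setminus E_0\subseteq E\setminus E_0$ contract the fixed poset, so $C$ contributes nothing to (4).

If $E_0=\emptyset$, the words of $C$ form an invariant prime system $\omega$ with $\pi_\omega=\sigma$. Every such system arises exactly once. In this case $s$ maps $\mathcal C^G_{<C}$ anti-isomorphically onto $\bar B_\omega^G$. Applying $s$ to (4) proves the lemma. ∎

**Proposition 5.** *For every $G\le\Gamma$, the inclusions induce an isomorphism*
$$\bigoplus_{\omega\in\Omega^G}\tilde H_*(\bar{\mathcal O}_\omega^G)\ \xrightarrow{\ \cong\ }\ \tilde H_*(\bar{\mathcal O}^G).$$

*Proof.* For a possibly empty chain $c$ in $\bar{\mathcal O}^G$, let $\sigma(c)$ be the least element of $c\cup\{\hat1\}$ that is $\ge\kappa$. Deleting an element of $c$ can only increase $\sigma(c)$. So the number of blocks of $\sigma(c)$ defines a finite filtration of the augmented chain complex $\tilde C_*(\bar{\mathcal O}^G)$. The associated graded complex is
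$$\bigoplus_{\sigma\in[\kappa,\hat1]^G}\tilde C_*(U_\sigma^G)\otimes D_\sigma .$$
Here $D_{\hat1}=\mathbb Z$ in degree $0$. For $\sigma\neq\hat1$, $D_\sigma$ is free on the chains of $[\sigma,\hat1)^G$ containing $\sigma$. It is graded by cardinality, and its differential deletes elements other than $\sigma$.

Filter each $\tilde C_*(\bar{\mathcal O}_\omega^G)$ in the same way. By (3), its associated graded complex has a summand for each invariant $\sigma\ge\pi_\omega$, with the same factor $D_\sigma$. On the summand indexed by $\sigma$, the sum of the inclusions is therefore the tensor product of the identity of $D_\sigma$ with
$$\bigoplus_{\omega\in\Omega^G,\ \pi_\omega\le\sigma}\tilde C_*\big((U_\sigma\cap\mathcal O_\omega)^G\big)\longrightarrow\tilde C_*(U_\sigma^G).$$
This map is a quasi-isomorphism by Lemmas 3 and 4. It remains one after tensoring with the bounded free complex $D_\sigma$. Since the filtration is finite, the proposition follows. ∎

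## 6. Proof of Theorem B

Fixed sets need not be simply connected, so Proposition 5 alone does not give homotopy equivalences. We use the following lemma. Let $\Sigma A$ denote the unreduced suspension, based at a pole, with $\Sigma\emptyset=S^0$.

**Lemma 6.** *Let $f_i:A_i\to A$, for $i\in J$, be a finite family of maps of finite CW complexes. Suppose that $\bigoplus_i\tilde H_*(A_i)\to\tilde H_*(A)$ is an isomorphism. Then $\bigvee_i\Sigma A_i\to\Sigma A$ is a homotopy equivalence.*

*Proof.* If $J$ is empty, then $A$ is acyclic and $\Sigma A$ is contractible. If $A$ or some $A_i$ is empty, homology in degree $-1$ forces $|J|=1$ and both spaces to be empty. So assume that $J$ and all the spaces are nonempty.

Suppose $|J|\ge2$. Surjectivity on $\tilde H_0$ implies that there are $i\ne j$ and vertices $a_i\in A_i$, $a_j\in A_j$ mapping into the same component of $A$. After a homotopy of $f_j$, we may assume that they have the same image. The map on these two summands then factors through
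$$\Sigma A_i\vee\Sigma A_j\to\Sigma(A_i\vee A_j).$$
This is a homotopy equivalence, because it becomes a homeomorphism after collapsing the contractible subcomplex $\Sigma\{a_i\}\vee\Sigma\{a_j\}$ and its image, which is an arc. Replacing $A_i,A_j$ by $A_i\vee A_j$ preserves the hypothesis. We thus reduce to a single homology isomorphism $f:A_1\to A$.

Such a map gives a bijection of components and a homology isomorphism on each component. On each component its suspension is a homotopy equivalence, by Whitehead's theorem for simply connected spaces. The whole suspension is obtained by gluing the suspensions of the components along their two poles. The gluing lemma finishes the proof. ∎

**The map.** Put $I=[\kappa,\hat1)$ and $U=U_{\hat1}$, so that $\bar{\mathcal O}=U\sqcup I$. Define a based $\Gamma$-space $Y$ as follows.

- If $P$ is disconnected, let $Y=|\bar{\mathcal O}|/|I|$. Since $|I|$ is a cone with invariant apex $\kappa$, the quotient map is a $\Gamma$-homotopy equivalence.
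- If $P$ is connected, let $Y=|\bar{\mathcal O}|$. Its base point is the invariant partition separating the minimal elements from the others.

For $|\omega|\ge2$, inclusion followed by the quotient map gives a based map $Z_\omega\to Y$. These maps are compatible with $\Gamma$.

The one-word systems are permuted freely. For one $\omega$ in each such orbit, homotope the natural map $Z_\omega\to Y$ to a based map. This is possible because $Y$ is connected, by Theorem A. Transport the based map to the rest of the orbit. Together these maps define a $\Gamma$-map
$$f:\bigvee_{\omega\in\Omega}Z_\omega\to Y.$$
By (T5), it suffices to show that $f^G$ is a homotopy equivalence for every $G\le\Gamma$.

**The case $G=1$.** By Theorem A and (T6), both spaces are homotopy equivalent to wedges of $(n-3)$-spheres. They are simply connected because $n\ge5$. By Proposition 5, $f$ is a homology isomorphism, so it is a homotopy equivalence.

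**The case $G\ne1$, $P$ connected.** Every prime system consists of one word, so $\Omega^G=\emptyset$ and the source of $f^G$ is a point. The target $|U^G|$ is contractible by Lemma 4.

**The case $G\ne1$, $P$ disconnected.** Let $t:|\bar{\mathcal O}^G|\to[0,1]$ be affine on simplices, equal to $0$ on $U^G$ and to $1$ on $I^G$. Put $A=t^{-1}(1/2)$. Collapsing $|U^G|$ and $|I^G|$ to two points turns $|\bar{\mathcal O}^G|$ into $\Sigma A$. The first subcomplex is contractible by Lemma 4, and the second is a cone. We obtain a based homotopy equivalence $Y^G\to\Sigma A$.

Every $\omega\in\Omega^G$ has at least two words. Put $A_\omega=A\cap|\bar{\mathcal O}_\omega^G|$. The poset $(U\cap\mathcal O_\omega)^G$ is contractible by Lemma 3, and $(I\cap\mathcal O_\omega)^G$ has least element $\pi_\omega$. The same collapse therefore gives a based homotopy equivalence $Z_\omega^G\to\Sigma A_\omega$. The square
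$$
\begin{array}{ccc}
\bigvee_{\omega\in\Omega^G}Z_\omega^G&\xrightarrow{\ f^G\ }&Y^G\\
\downarrow\simeq&&\downarrow\simeq\\
\bigvee_{\omega\in\Omega^G}\Sigma A_\omega&\longrightarrow&\Sigma A
\end{array}
$$
commutes, with the bottom map induced by the inclusions $A_\omega\subseteq A$.

The top map is a homology isomorphism by Proposition 5. Hence $\bigoplus_\omega\tilde H_*(A_\omega)\to\tilde H_*(A)$ is an isomorphism. By Lemma 6, the bottom map is a homotopy equivalence, and so is $f^G$. ∎

## 7. Proof of Theorem C

For an antichain the theorem is (T6). Otherwise, Proposition 5 with $G=1$, which does not require $n\ge5$, gives a $\Gamma$-equivariant isomorphism
$$\tilde H_{n-3}(\bar{\mathcal O})\cong\bigoplus_{\omega\in\Omega}\tilde H_{n-3}(Z_\omega).$$

If $|\omega|=1$, the stabilizer $\Gamma_\omega$ is trivial, and both the summand and $\operatorname{Lie}(\omega)$ have rank one. Let $|\omega|\ge2$. Then $\Gamma_\omega$ acts on the reduced homology of $S(\mathbb R^{E_\omega})$ by the sign of its action on $E_\omega$. By (T6),
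$$\tilde H_{n-3}(Z_\omega;\mathbb Q)\cong\operatorname{sgn}_{E_\omega}\otimes\operatorname{sgn}_\omega\otimes\operatorname{Lie}(\omega).$$
Sending a word to its first letter and a gap to its second letter identifies the $\Gamma_\omega$-set $\omega\sqcup E_\omega$ with $P$. So the product of the two signs is $\operatorname{sgn}$. Inducing from the stabilizers proves the module formula.

Now let $g$ have order $m$. Only the systems $\omega$ fixed by $g$ contribute to its trace. For such a system, a power of $g$ preserves a component exactly when it fixes the word containing that component. In that case it fixes every letter of the word.

Thus $\langle g\rangle$ acts faithfully on $\omega$, and it acts freely on $\omega$ exactly when it acts freely on the components. If the action is not free, the cycles of $g$ on $\omega$ do not all have the same length. By (T6), every contribution then vanishes.

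Suppose the action is free. Then $P$ consists of $m$ disjoint copies of $P_0=P/\langle g\rangle$, permuted cyclically, and $P_0$ has $k/m$ components. A word of an invariant system cannot contain two components from the same orbit, since a nontrivial power of $g$ would fix that word. So $\omega$ projects to a prime system $\omega_0$ of $P_0$, with $|\omega|=m|\omega_0|$.

Conversely, a prime word of $P_0$ involving $c$ components has $m^c$ lifts to prime words of $P$. These form $m^{c-1}$ orbits. An invariant system over $\omega_0$ is a choice of one such orbit for each word, so there are $m^{k/m-|\omega_0|}$ of them. By (T6) and (2), the trace is
$$\operatorname{sgn}(g)\sum_{\omega_0}m^{k/m-|\omega_0|}\,\mu(m)\,m^{|\omega_0|-1}(|\omega_0|-1)!
=\operatorname{sgn}(g)\,\mu(m)\,m^{k/m-1}e_C(P_0).\qquad∎$$

## 8. Order-convex partitions need not be shellable

Let $\mathcal O^{\rm conv}(P)\supseteq\mathcal O(P)$ be the lattice of partitions whose blocks are order-convex. Schweig and Woodroofe [SW, §2.4] leave open whether it is always shellable or comodernistic.

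**Proposition 7.** *There is an 8-element poset $P$ for which $\mathcal O^{\rm conv}(P)$ is not shellable, even in the nonpure sense. It is therefore not comodernistic.*

*Proof.* Let $P$ be the disjoint union of the diamonds $a_1<\{a_2,a_4\}<a_3$ and $b_2<\{b_1,b_3\}<b_4$. Let $\pi$ be the partition with the four convex blocks $\{a_i,b_i\}$, which we label by $i$.

A proper union of these blocks is convex exactly when its set of labels contains neither $\{1,3\}$ nor $\{2,4\}$. So the open interval $(\pi,\hat1)$ consists of
$$12|3|4\ <\ 12|34\ >\ 1|2|34\qquad\text{and}\qquad14|2|3\ <\ 14|23\ >\ 1|23|4 .$$
Its order complex is a disjoint union of two paths with two edges each, and is not shellable. It is also a link in the order complex of the proper part of $\mathcal O^{\rm conv}(P)$. Links in shellable complexes are shellable [BW2], and comodernistic lattices are shellable [SW]. ∎
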